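\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\hfill MSC 20D35, 20D20, 20D06, 20B35, 68Q25

\bigskip

\begin{center}
{\bf {\large Deciding whether a subgroup of a finite group is pronormal}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract} {\it A subgroup $H$ of a group $G$ is pronormal if each conjugate $H^g$ is already conjugate to $H$ in $\langle H,H^g\rangle$. We prove that the pronormality of an arbitrary subgroup of an arbitrary permutation group of degree $n$ can be decided in time $\exp((\log n)^{O(1)})$. We also prove that a subgroup of odd index in any finite group is pronormal if and only if it has the Frattini property, and that for such subgroups pronormality can be decided in polynomial time. Finally, we describe, in terms of their factors, the direct products of simple groups in which all the subgroups of odd index are pronormal.}

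\bigskip

\section{Introduction}

All groups considered below are finite.

A subgroup $H$ of a group $G$ is called {\it pronormal} if for each $g\in G$ there is $x\in\langle H,H^g\rangle$ with $H^g=H^x$. The notion is due to Ph.~Hall, who showed that it is equivalent to the transitivity of $N_G(H)$ on the fixed points of $H$ in every transitive action of $G$ (see \cite{Surv}). Normal, maximal and Sylow subgroups are the basic examples.

Vdovin and Revin \cite{VR} proved that Hall subgroups of simple groups are pronormal and conjectured the same for subgroups of odd index. Kondrat'ev, Maslova and Revin confirmed this for most families of simple groups \cite{KMR1}, found counterexamples \cite{KMR2}, and determined the exceptional groups of Lie type for which the conjecture holds \cite{KMR5}. Further counterexamples are given in \cite{GMR2,GGMR}. These works belong to a program aimed at the following question, which is stated in \cite{Surv,MR}.

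\medskip
\noindent{\bf General Problem.} Given a group $G$ and its subgroup $H$, decide whether $H$ is pronormal in $G$.
\medskip

The known answers need strong hypotheses. They cover solvable groups \cite{Peng}, supplements to abelian normal subgroups \cite{KMR2}, direct products with a solvable factor \cite{BMP}, and subgroups of odd index in certain extensions \cite{GMR,MR}. Even for subgroups of odd index in direct products of symplectic groups, a criterion and an effective algorithm are asked for in \cite[Problems~1 and~2]{MR}.

We consider the General Problem for permutation groups given by generators. A direct check requires a test of subgroup conjugacy for each $g\in G$. For normalizers and conjugacy of subgroups of $Sym_n$, the published general bound is $2^{O(n)}$ \cite{Wie}, and quasipolynomial bounds are available in special cases such as primitive groups \cite{RS}. Our main result is the following.

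\begin{theorem}\label{T1}
There is a deterministic algorithm which, given $H\le G\le Sym_n$, decides in time $\exp((\log n)^{O(1)})$ whether $H$ is pronormal in $G$. If it is, then within the same time bound one can find $N_G(H)$ and decide whether a given subgroup of $G$ is conjugate to $H$.
\end{theorem}

The algorithm uses the property that it is testing. A pronormal subgroup can be conjugated by a descent without backtracking, and its invariant structures of a given shape form one orbit under its normalizer, so only one of them has to be kept. If either shortcut fails, then the subgroup is not pronormal.

For subgroups of odd index we obtain more. A subgroup $H$ has the {\it Frattini property} in $G$ if $J=KN_J(H)$ whenever $H\le K\unlhd J\le G$. Pronormal subgroups have this property, and Peng \cite{Peng} proved the converse for solvable $G$. The converse fails in general, as Feldman's example in $PSU_3(3)$ shows \cite{Fel}.

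\begin{theorem}\label{T2}
A subgroup of odd index in a group $G$ is pronormal in $G$ if and only if it has the Frattini property in $G$.
\end{theorem}

A subgroup is {\it abnormal} if it is pronormal and self-normalizing. Overgroups of abnormal subgroups are self-normalizing, and a subgroup with only self-normalizing overgroups trivially has the Frattini property. So Taunt's criterion for solvable groups (see \cite{DH}) extends as follows.

\begin{cor}
A subgroup of odd index is abnormal if and only if all its overgroups are self-normalizing.
\end{cor}

\begin{theorem}\label{T3}
Given $H\le G\le Sym_n$ with $|G:H|$ odd, one can decide in deterministic polynomial time whether $H$ is pronormal in $G$.
\end{theorem}

Theorems~\ref{T2} and~\ref{T3} supply the criterion and the algorithm requested in \cite{MR}, for all groups at once. Our last result is much easier. It reduces the problem on direct products raised in \cite{Surv,KMR5,MR} to the case of a single factor.

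\begin{theorem}\label{T4}
Let $G=G_1\times\dots\times G_s$, where the $G_i$ are nonabelian simple groups, and let $S_i$ be a Sylow $2$-subgroup of $G_i$. All the subgroups of odd index are pronormal in $G$ if and only if the following statements hold{\rm:}

$(1)$ all the subgroups of odd index are pronormal in each $G_i${\rm;}

$(2)$ if $G_i$ is $J_1$ or ${}^2G_2(q)$, then $7$ does not divide $|N_{G_j}(S_j)|$ for $j\ne i$.
\end{theorem}

The proofs depend on the classification of finite simple groups. The reduction to supplements of minimal normal subgroups was outlined in \cite[Section~10]{Surv}. Treating small primitive groups apart from large ones is a standard device in permutation group algorithms (see \cite{Babai,RS}). We leave open whether Theorem~\ref{T1} holds with a polynomial bound.

\section{Preliminaries}

Our notation follows \cite{Atlas,DM,GLS}. Logarithms are to base $2$, and $w(d)$ is the number of ones in the binary expansion of $d$. We write $O(G)$ for the largest normal subgroup of odd order and $O^{2'}(G)$ for the normal closure of a Sylow $2$-subgroup. If $G$ acts on a set, then $G_R$ is the stabilizer of an object $R$, and $G^\Delta$ is the group induced on an invariant subset $\Delta$.

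The letter $n$ always denotes the degree of the input, and generating sets have size polynomial in $n$. A computation is {\it efficient} if it takes time $\exp((\log n)^{O(1)})$, and a collection has {\it few} members if their number obeys such a bound. Subgroups of a section of $Sym_n$ are represented by their full preimages. Every chain of subgroups of $Sym_n$ has length at most $n^2$.

The first lemma is a form of a result of Gasch\"utz (see \cite[Chapter~I, \S6]{DH}).

\begin{lem}\label{Red}
Let $H\le M\le G$ and $C\unlhd M$. Then the following statements hold{\rm:}

$(1)$ If $H$ is pronormal in $G$, then $H$ and $HC$ are pronormal in $M$, $N_M(HC)=CN_M(H)$, and every $G$-conjugate of $H$ contained in $M$ is conjugate to $H$ in $M$.

$(2)$ Suppose that $HC$ is pronormal in $M$ and $N_M(HC)=CN_M(H)$. If $g\in M$, then $H$ and $H^g$ are conjugate in $\langle H,H^g,C\rangle$. If, in addition, $H$ is pronormal in $HC$, then $H$ is pronormal in $M$.
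\end{lem}

\begin{proof}
Statement $(1)$ is immediate from the definition. In $(2)$, there is $x\in\langle H,H^g\rangle$ with $(HC)^g=(HC)^x$. Then $gx^{-1}\in N_M(H)C$, so $H^{gx^{-1}}=H^c$ for some $c\in C$. This gives the first claim. Since $\langle H,H^c\rangle\le\langle H,H^g\rangle$, it also gives the second.
\end{proof}

\begin{lem}\label{Alg}
The following statements hold for permutation groups given by generators{\rm:}

$(1)$ {\rm\cite{Ser,Luks,Ron,Kan1,KaL}} In polynomial time one can test membership and compute orders, pointwise stabilizers, kernels and preimages under homomorphisms, normal closures, intersections with normal subgroups, and centralizers in the symmetric group. The same holds for a chief series through given normal subgroups, the matrices of the action on an abelian chief factor, the simple direct factors of a nonabelian chief factor, and the natural actions of those factors that are alternating.

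$(2)$ {\rm\cite{Kan1,Kan2,LM}} In polynomial time one can compute Sylow subgroups, their normalizers, and $N_G(K)$ for any $G,K\le Sym_n$ with $G$ solvable.

$(3)$ {\rm\cite{Babai,Hel}} Given a permutation group of degree $j$ and two colourings of its domain, in time $\exp((\log j)^{O(1)})$ one can compute the stabilizer of the first colouring and find an element taking it to the second, if one exists.
\end{lem}

Every overgroup of a subgroup of index $j$ is generated by that subgroup and at most $\log j$ coset representatives. So, if $j$ is quasipolynomial, the overgroups can be listed efficiently. The same applies to the block systems of a transitive group of degree $j$, to the subgroups of a group of order $j$, and to the homomorphisms between two groups of order at most $j$. We use these facts without further comment.

Put $\beta=\max\{40!,\,n^{1+\log n}\}$. For a set $Y$ partitioned into $r$ parts, let $F_t(Y)$ be the set of subsets of $Y$ that meet each part in exactly $t$ points.

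\begin{lem}\label{Prim}
The following statements hold{\rm:}

$(1)$ A $6$-transitive group contains the alternating group of its domain.

$(2)$ A nonabelian simple section of $Sym_n$ of order greater than $\beta$ is isomorphic to $Alt_m$, where $40<m\le n$.

$(3)$ One can efficiently construct a list $\mathcal P$ of primitive groups of order at most $\beta$ with the following property. Every primitive group of degree $d$, $24<d\le n$, that does not contain $Alt_d$ is permutation isomorphic to a subgroup of a member of $\mathcal P$, or to a subgroup of $Sym_l\wr Sym_r$ acting on $F_t(Y)$. Here $Y$ has $r$ parts of size $l\ge 2t$, and $rt\ge2$.
\end{lem}

\begin{proof}
For $(1)$ see \cite[\S7.3]{DM}. By Mar\'oti's theorem \cite{Mar}, a primitive group of degree $d>24$ either has order less than $d^{1+\log d}$ or lies between $Alt_l^{\,r}$ and $Sym_l\wr Sym_r$ acting on some $F_t(Y)$. A nonabelian simple section of $Sym_n$ has a faithful primitive action of degree at most $n$ (see \cite{Luks}), and $(2)$ follows.

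By the O'Nan--Scott theorem \cite[Chapter~4]{DM}, a primitive group is almost simple, or lies in a full affine group, in a full group of diagonal type, or in a wreath product in product action. The last case is the action on $F_1(Y)$. Let $\mathcal P$ consist of the primitive groups of degree at most $n$ and order at most $\beta$ that are almost simple, full affine, or full of diagonal type. Mar\'oti's theorem shows that $\mathcal P$ has the required property. By the classification, the multiplication tables of the simple groups of order at most $\beta$ can be written down efficiently. Their automorphism groups, the subgroups of these, and the coset actions are then found by enumeration. This yields $\mathcal P$.
\end{proof}

\begin{lem}\label{Kon} {\rm \cite{Kon}}
Let $L$ be a nonabelian simple group, $T$ a Sylow $2$-subgroup of $L$, and $N=N_L(T)$. If $N\ne T$, then one of the following statements holds{\rm:}

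$(1)$ $L$ is $J_2$, $J_3$, $Suz$ or $HN$, and $|N:T|=3$.

$(2)$ $L$ is of Lie type in characteristic $2$, and $N$ is a Borel subgroup.

$(3)$ $L=PSp_{2d}(q)$, $d\ge1$, $q\equiv\pm3\pmod 8$, and $N/T$ is elementary abelian of order $3^{w(d)}$.

$(4)$ $L$ is $J_1$ or ${}^2G_2(q)$, and $N\cong 2^3:7:3$.

$(5)$ $L=E_6^\varepsilon(q)$, $q$ is odd, $N=T\times O(N)$, and $O(N)$ is cyclic of order $(q-\varepsilon1)_{2'}/(3,q-\varepsilon1)$.

$(6)$ $L=PSL_d^\varepsilon(q)$, $q$ is odd, $w(d)\ge2$, $N=T\times O(N)$, and $O(N)$ is abelian of rank less than $w(d)$ and of order $(q-\varepsilon1)_{2'}^{w(d)-1}/(d,q-\varepsilon1)_{2'}$.
\end{lem}

\begin{lem}\label{Char2}
In case $(2)$ of Lemma~{\rm\ref{Kon}}, $N$ normalizes $O^{2'}(K)$ for every overgroup $K$ of $T$.
\end{lem}

\begin{proof}
Let $W$ be the monomial subgroup of $L$. The Bruhat decomposition $L=TWT$ gives $K=\langle T,K\cap W\rangle$. Hence $O^{2'}(K)=\langle T^x\mid x\in K\cap W\rangle$. The Cartan subgroup is normal in $W$ and normalizes $T$, so it normalizes every such $T^x$.
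\end{proof}

We call $(G,H,A)$ a {\it standard triple} if $G=HA$ and $A=L_1\times\dots\times L_k$ is a nonabelian minimal normal subgroup of $G$ with simple factors $L_i$. Then $H$ permutes the $L_i$ transitively, and every overgroup $K$ of $H$ equals $H(K\cap A)$. We put $K^*=N_K(L_1)$. For $U\le A$, let $U_i$ be the projection of $U$ to $L_i$. If $U_i=L_i$ for all $i$, then $U$ is {\it subdirect}. By Scott's lemma, $U$ is then a direct product of diagonal subgroups, one for each class of a partition of $\{1,\dots,k\}$.

A {\it test} for a standard triple is a pair $(V,C)$ of $H$-invariant subgroups with $C\unlhd V\le A$. We say that $H$ {\it passes} this test if
$$HC\text{ is pronormal in }HV\quad\text{and}\quad N_{HV}(HC)=CN_{HV}(H).$$
By Lemma~\ref{Red}(1), a pronormal subgroup passes every test.

Now let $G$ be a section of $Sym_n$. We call $A$ {\it small} if $|L_1|\le\beta$ and {\it large} otherwise. If $A$ is small, let $\Omega$ be the disjoint union of the sets $L_i$, with $G$ acting by conjugation. If $A$ is large, then $L_i=Alt(X_i)$ with $|X_i|=m>40$. In this case let $\Omega$ be the disjoint union of the $X_i$. Since $\Aut(L_i)=Sym(X_i)$, the group $G$ acts on $\Omega$. In both cases $A$ is faithful on $\Omega$, and the action is found efficiently.

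A {\it structure} is a colouring of $\Omega^c$, where $c\le(\log n)^{O(1)}$. In particular, subsets of $\Omega$ and relations of bounded arity are structures. By Lemma~\ref{Alg}(3), we can efficiently compute the stabilizer of a structure in $G$ or in $A$, and find an element taking one structure to another.

\section{Conjugacy and normalizers of pronormal subgroups}

\begin{prop}\label{Conj}
There are efficient algorithms which, given $H\le G\le Sym_n$, do the following{\rm:}

$(1)$ For a given $H'\le G$, either find $x\in G$ with $(H')^x=H$ or fail. There is no failure if $H$ is pronormal in $G$ and $H'$ is conjugate to $H$.

$(2)$ Either find $N_G(H)$ or correctly report that $H$ is not pronormal in $G$.
\end{prop}

Suppose that $g\in G$ and that a subgroup $M\le G$ contains $H$ and $H^g$. By Lemma~\ref{Red}(1), algorithm $(1)$ applied inside $M$ either finds $x\in M$ with $gx\in N_G(H)$ or shows, by failing, that $H$ is not pronormal in $G$. We call this {\it adjusting $g$ in $M$}.

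\begin{proof}
Both tasks are trivial if $H=G$, so let $H<G$. We construct a subgroup $M$ with $H\le M<G$. If $H'$ is conjugate to $H$, we also find $x\in G$ with $(H')^x\le M$; when no such element is found, the algorithm fails. We then continue with $M$ and $(H')^x$ in place of $G$ and $H'$. If $H$ is pronormal, Lemma~\ref{Red}(1) shows that any choice of $x$ will do. There are at most $n^2$ steps, so this proves $(1)$.

Choose a chief factor $A/B$ of $G$ with $HA=G\ne HB$. Let bars denote images modulo $B$, and put $D=\overline H\cap\overline A$. Then $D\ne\overline A$.

\medskip

C~a~s~e~~1: $D=1$.

Put $M=HB$. For each generator $h_j$ of $H$ find $h_j'\in H'\cap h_jA$. If $H'$ is conjugate to $H$, then $\overline{H'}$ and $\overline H$ are complements to $\overline A$ and are conjugate under $\overline A$. An element $a\in\overline A$ takes $\overline{H'}$ to $\overline H$ exactly when
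$$(\overline{h_j'})^a=\overline{h_j}\quad\text{for all }j.$$
If $\overline A$ is abelian, this is a system of linear equations. Otherwise it suffices to check the equations on $\Omega$, because both sides lie in the same coset of the faithful group $\overline A$. They then say that $a$ takes one colouring of $\Omega^2$ to another, where a pair is coloured by the set of those $j$ for which it lies in the graph of $h_j'$ or $h_j$, respectively. In both cases we find all solutions efficiently. Taking $H'=H$, we also find $C_{\overline A}(\overline H)$, and hence $N_G(M)$.

\medskip

C~a~s~e~~2: $D\ne1$.

Since $D$ is not normal in $\overline G$, the group $\overline A$ is nonabelian and $(\overline G,\overline H,\overline A)$ is a standard triple. We claim that some $H$-invariant relation on $\Omega$ of arity at most $6$ is not $G$-invariant.

If $D$ is subdirect, its diagonals define bijections between some of the $k$ pieces of $\Omega$, and we take the union of their graphs. Otherwise $1<D_1<L_1$. If $\overline A$ is small, we take the union of the sets $D_i$. If $\overline A$ is large, then the group induced by $\overline H{}^*$ on $X_1$ normalizes $D_1$. So it is not $6$-transitive by Lemma~\ref{Prim}(1), and we take the $H$-orbit of a $6$-tuple of distinct points of $X_1$. This proves the claim.

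Thus some orbit $R$ of $H$ on $\Omega^6$ is not $G$-invariant. Put $M=G_R$. For each orbit $R'$ of $H'$ on $\Omega^6$, look for $x\in G$ with $(R')^x=R$. If $H'$ is conjugate to $H$, such a pair $R',x$ exists, and any such $x$ satisfies $(H')^x\le M$.

\medskip

We now prove $(2)$. Construct $M$ as above and compute $N_M(H)$ by one recursive call. In Case~1 we have $N_G(H)\le N_G(M)$. Adjust each generator of $N_G(M)$ in $M$. The resulting elements and $N_M(H)$ generate $N_G(H)$.

In Case~2 the group $N_G(H)$ permutes the orbits of $H$ on $\Omega^6$, and $N_M(H)$ is the stabilizer of $R$. For each such orbit $R'$, look for $g\in G$ with $(R')^g=R$. If it exists, then $H^g\le M$, and we adjust $g$ in $M$. Again the resulting elements and $N_M(H)$ generate $N_G(H)$.

If an adjustment fails or the recursive call reports non-pronormality, then $H$ is not pronormal in $G$.
\end{proof}

\section{Supplements to a minimal normal subgroup}

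In this section $(G,H,A)$ is a standard triple and $G$ is a section of $Sym_n$.

\begin{lem}\label{Search}
Let $\mathcal S$ be an $N_G(H)$-invariant set of $H$-invariant structures that contains the empty structure. Let $\to$ be an $N_G(H)$-invariant relation on $\mathcal S$ such that each member can be reached from the empty structure along arrows. Suppose that for each $R\in\mathcal S$ one can efficiently list some members of $\mathcal S$, called the candidates of $R$, which include an $N_G(H)$-image of every $R'$ with $R\to R'$.

Then there is an algorithm which either shows that $H$ is not pronormal in $G$ or builds a list $\mathcal R\subseteq\mathcal S$ containing an $N_G(H)$-image of every member of $\mathcal S$. At each moment the members of $\mathcal R$ lie in distinct $G$-orbits. The algorithm is efficient if $\mathcal R$ never has more than a quasipolynomial number of members.
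\end{lem}

\begin{proof}
Start with the empty structure and process each member of $\mathcal R$ once. For each of its candidates $R'$, check whether $(R')^g=R''$ for some $g\in G$ and $R''\in\mathcal R$. If not, add $R'$ to $\mathcal R$. If so, then $H^g\le G_{R''}$, and we adjust $g$ in $G_{R''}$. This either disproves pronormality or gives an element of $N_G(H)$ taking $R'$ to $R''$. If the process runs to the end, induction on the distance from the empty structure shows that $\mathcal R$ is as required.
\end{proof}

\begin{lem}\label{Control}
Suppose that the list $\mathcal R$ has been built. Let $g\in G$, and let $\langle H,H^g\rangle$ fix a structure $R_0$ all of whose $H$-invariant $G$-images belong to $\mathcal S$. Then there are $y\in N_G(H)$ and $a\in A$ such that $R=R_0^y\in\mathcal R$, $a\in A_R$, and $H^{gy}=H^a$.
\end{lem}

\begin{proof}
Choose $y\in N_G(H)$ with $R=R_0^y\in\mathcal R$. As $H^{gy}$ fixes $R$, the structure $R^{(gy)^{-1}}$ is $H$-invariant, and so lies in $\mathcal S$. The only member of $\mathcal R$ in its $G$-orbit is $R$. Hence it equals $R^z$ for some $z\in N_G(H)$. Now $zgy\in G_R=HA_R$, and the lemma follows.
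\end{proof}

Thus, in proving that $H$ and $H^g$ are conjugate in $\langle H,H^g\rangle$, we may assume that $R_0\in\mathcal R$ and $g\in A_{R_0}$.

Define the {\it weight} of a nonabelian simple section $L$ of $Sym_n$ by
$$\lambda(L)=\begin{cases}\log|L| & \text{if } |L|\le\beta,\\ \log\beta+\log_{3/2}m & \text{if } |L|>\beta\text{ and }L\cong Alt_m.\end{cases}$$
Note that $\lambda(L)\le(\log n)^{O(1)}$.

\begin{prop}\label{Tests}
One can efficiently either show that $H$ is not pronormal in $G$ or construct a list of tests with the following properties{\rm:}

$(1)$ $H$ is pronormal in $G$ if and only if it passes all of them.

$(2)$ Let $(V,C)$ be in the list and let $L$ be a nonabelian composition factor of $V/C$. Then either $\lambda(L)\le\lambda(L_1)-1$, or $\lambda(L)\le\lambda(L_1)$ and $L$ has multiplicity at most $k/2$ in $V/C$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{Search} to several families of structures, and stop if it ever disproves pronormality. In $(1)$ only sufficiency needs proof.

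\medskip

C~a~s~e~~1: $A$ is small.

Consider the $H$-invariant subgroups $W$ with $1<W<A$ that are subdirect or equal to $W_1\times\dots\times W_k$. Encode $W$ by the set of all pairs $(a_i,a_j)\in\Omega^2$, where $(a_1,\dots,a_k)\in W$ and $1\le i,j\le k$. This relation determines $W$, so its stabilizer is $N_G(W)$.

All these subgroups can be listed efficiently. A product is determined by $W_1$. For a subdirect $W$, the class of $1$ in the partition of $\{1,\dots,k\}$ is a block of $H$. It is the smallest block containing $1$ and at most $\log k$ suitable further indices $i$. So $W$ is defined by the $H$-images of at most $\log k$ equations $a_i=\varphi_i(a_1)$, where $\varphi_i:L_1\to L_i$ are isomorphisms. There are few such systems of equations.

Apply Lemma~\ref{Search} with an arrow from the empty structure to each $W$, and take the tests $(N_A(W),1)$ for $W\in\mathcal R$. The group $N_A(W)$ is a product of proper subgroups of the $L_i$, or a product of at most $k/2$ diagonals. So $(2)$ holds.

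Suppose that $H$ passes these tests. Let $K=\langle H,H^g\rangle$ and $U=K\cap A$. We may assume that $H<K<G$, so $1<U<A$. Then $K$ normalizes one of the subgroups $W$, namely $U$ if it is subdirect and $U_1\times\dots\times U_k$ otherwise. By Lemma~\ref{Control} we may assume that $W\in\mathcal R$ and $g\in N_A(W)$. The test shows that $H$ and $H^g$ are conjugate in $K$.

\medskip

C~a~s~e~~2: $A$ is large.

Put $X=X_1$, and choose $h_i\in H$ with $X^{h_i}=X_i$. We begin with two observations.

First, an $H^*$-invariant structure on $X$ can be carried by the $h_i$ to all the $X_i$. This gives an $H$-invariant structure on $\Omega$, which we denote by the same letter. An overgroup $K$ of $H$ fixes it exactly when $K^*$ fixes the original structure. Structures on $X$ that lie in one $Alt(X)$-orbit give structures in one $A$-orbit. So each isomorphism type contributes at most two members to $\mathcal R$.

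Second, let $Z$ be an $H^*$-set. By comparing orbits we can decide whether $Z$ embeds in $X$ and find an embedding. Any two embeddings differ by a permutation $c$ of $X$ that commutes with the action of $H^*$. If $c$ is even, then $\prod_i c^{h_i}\in C_A(H)$. Hence there are at most two embeddings up to the action of $C_A(H)$, and we can find them. To {\it embed} $Z$ means to list these embeddings.

We use four kinds of families, with one search for each value of the parameters. The subset of $X$ on which a structure is defined is its {\it support}.

\smallskip

(a) {\it Partitions.} Fix $a\ge1$. Let $\mathcal S$ consist of the $H^*$-invariant partitions of subsets of $X$ in which all parts have size $a$, except possibly for one $H^*$-orbit of smaller parts. They are encoded as equivalence relations. For $a=1$ they are just the invariant subsets.

Write $R\to R'$ if $R$ is obtained from $R'$ by deleting one $H^*$-orbit $\Gamma$ of points. Every member is reachable: we can delete an orbit from the smaller parts if there are any, and an arbitrary orbit otherwise. The partition $R'$ is determined by $R$ together with either a block system on $\Gamma$ or one equivalent pair consisting of a point of $\Gamma$ and a point of the support of $R$. So all the $R'$ can be listed efficiently. There are at most $(m+1)^3$ isomorphism types.

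\smallskip

(b) {\it Frames.} Fix $r,t\ge1$ with $2\le rt\le\log m$. A {\it frame} is an injection $F_t(Y)\to X$, where $Y$ has $r$ parts, each of size at least $2t$. Identify $F_t(Y)$ with its image. Encode the frame by the set of triples $(x,x',x'')$ such that $x\cap x'$ is a single point of $Y$ and this point belongs to $x''$.

Every point of $Y$ is such an intersection. So the relation determines the sets $\{x\mid y\in x\}$ for $y\in Y$, which are distinct for distinct $y$. It also determines the parts of $Y$: two points lie in one part exactly when replacing one by the other in some member of $F_t(Y)$ gives a member of $F_t(Y)$. Consequently, a frame is $H^*$-invariant exactly when $H^*$ acts on $Y$, preserving the partition, and the injection is equivariant. In this case the stabilizer in $H^*$ of any point of $Y$ contains the stabilizer of some two points of $X$.

Let $\mathcal S$ consist of the invariant frames and the empty structure, for which $Y=\varnothing$. Write $R\to R'$ if $R$ is the restriction of $R'$ to an invariant subset $Y\subset Y'$ and $Y'\setminus Y$ consists of at most $2rt$ orbits. Every invariant frame is reachable: start with the orbits of $2t$ points chosen in each part, and add the other orbits one by one.

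To list candidates, choose the point stabilizers of the new orbits among the overgroups of two-point stabilizers of $H^*$ on $X$. Then extend the partition to $Y'$. As an invariant equivalence relation it is generated by the old partition and at most $1+\log m$ pairs for each new orbit. There are few choices in all. Whenever $Y'$ has $r$ parts of size at least $2t$ and $|F_t(Y')|\le m$, embed $F_t(Y')$. There are at most $m^r+1$ isomorphism types.

\smallskip

(c) {\it Small primitive groups.} Fix $P\in\mathcal P$ with domain $Z$, and a base $\mathbf b$ of $P$ of length at most $\log\beta$. An injection $\iota:Z\to X$ defines a {\it $P$-structure}: for $p\in P$ and $z\in Z$, give the tuple $\iota(\mathbf b^p,z^p)$ the colour $z$, and leave the other tuples blank. A permutation of the support that preserves the colours and fixes $\iota(\mathbf b)$ is trivial. Hence the automorphism group of this structure on its support is the copy of $P$ defined by $\iota$.

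Let $\mathcal S$ consist of the invariant subsets, with the arrows from (a), and the invariant $P$-structures. Add an arrow from $\Delta$ to every such $P$-structure with support $\Delta$. There are none if $|(H^*)^\Delta|>\beta$. Otherwise list the homomorphisms $(H^*)^\Delta\to P$. Each of them makes $Z$ an $H^*$-set, which we embed. There are at most $m+2$ isomorphism types.

\smallskip

(d) {\it Diagonals.} Fix a block $I$ of $H$ on $\{1,\dots,k\}$ with $1\in I$ and $|I|\ge2$, and put $E=H_I\ge H^*$. Let $\mathcal S$ consist of the $H$-invariant equivalence relations on subsets of $\Omega$ in which every class consists of one point from each $X_i$, $i\in I^h$, for some $h\in H$.

The classes lying over $I$ form an $E$-set $Z$. Sending a class to its point in $X$ gives an embedding $\iota:Z\to X$ of $H^*$-sets, whose image we call the support. Conversely, an $E$-set $Z$ with such an embedding defines a member of $\mathcal S$. Its classes are the sets $\{\iota(z^{e^{-1}})^e\mid e\in E\}$ for $z\in Z$, and their $H$-images.

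Write $R\to R'$ if $R'$ is obtained by adding one $H$-orbit of classes. This adds one $E$-orbit to $Z$, and its point stabilizer contains $H_x$ for some $x\in X$. There are few choices for it, and for each of them we embed the enlarged set.

Since $Alt_m$ is $(m-2)$-transitive, members with the same value of $|Z|\le m-2$ lie in one $A$-orbit. So at most $m$ of them enter $\mathcal R$. The size of $Z$ grows at each step and never exceeds $m$. Therefore every other member of $\mathcal R$ is a candidate of one of these or a candidate of such a candidate. Thus $\mathcal R$ has few members.

\smallskip

All the searches are therefore efficient. Call a structure $R$ from these families, with support $\Delta$, {\it useful} in the following cases:
\begin{itemize}
\item $R$ is a subset and $m/3\le|\Delta|\le2m/3$;
\item $|\Delta|>2m/3$, and $R$ is a partition into at least two parts of the same size $a\ge2$, a frame, a $P$-structure, or a diagonal structure from (d).
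\end{itemize}
Lemma~\ref{Control} applies to useful structures and to subsets, because their $H$-invariant $G$-images are of the same kind.

For an $H^*$-invariant $\Delta\subseteq X$, put $\Delta_i=\Delta^{h_i}$, $\widetilde\Delta=\bigcup_i\Delta_i$ and $C_\Delta=\prod_i Alt(\Delta_i)$. Let $A_{(\Delta)}$ be the pointwise stabilizer of $\widetilde\Delta$ in $A$. Our tests are
\begin{itemize}
\item $(A_R,1)$ for each useful $R$ in the lists $\mathcal R$;
\item $(A_{(\Delta)},1)$ and $(A_\Delta,C_\Delta)$ for each listed subset $\Delta$ with $|\Delta|>2m/3$.
\end{itemize}

Let us check $(2)$. The group $A_R$ is normal in the stabilizer of $R$ in $\prod_i Sym(X_i)$. In (a)--(c) this stabilizer is $(\Aut(R)\times Sym(X\setminus\Delta))^k$, where $\Aut(R)$ is taken on the support $\Delta$. Its nonabelian composition factors have order at most $\beta$ or are alternating of degree at most $2m/3$. In (d) the stabilizer is $Sym(\Delta)^{k/|I|}\times Sym(X\setminus\Delta)^k$. In the two remaining tests the only possible nonabelian composition factor is $Alt(X\setminus\Delta)$. So $(2)$ holds.

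Suppose that $H$ passes all the tests. Let $K=\langle H,H^g\rangle$ and $U=K\cap A$. We show that $H$ and $H^g$ are conjugate in $K$. If $K$ fixes a useful structure, this follows from Lemma~\ref{Control} and the corresponding test. So assume that it fixes none.

If all the orbits of $K^*$ on $X$ had size at most $2m/3$, some union of them would be a useful subset. So there is an orbit $\Delta$ with $|\Delta|>2m/3>24$. The group $(K^*)^\Delta$ preserves no useful partition, frame or $P$-structure. Hence it is primitive and, by Lemma~\ref{Prim}(3), contains $Alt(\Delta)$. By Lemma~\ref{Control} we may assume that $\Delta$ is listed and $g\in A_\Delta$. The normal subgroup $U^\Delta$ of $(K^*)^\Delta$ is trivial or contains $Alt(\Delta)$.

Let $U^\Delta=1$. Then $U$ is trivial on $\widetilde\Delta$. Since $K^*=H^*U$, we have $(H^*)^\Delta\ge Alt(\Delta)$. Since $[H,g]\le U$, the element $g$ commutes with $H$ on $\widetilde\Delta$. So it is trivial on $\Delta$, and therefore on $\widetilde\Delta$. Thus $g\in A_{(\Delta)}$, and the test $(A_{(\Delta)},1)$ applies.

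Let $U^\Delta\ge Alt(\Delta)$. Then the derived subgroup $U'$ induces a subdirect subgroup of $C_\Delta$ on $\widetilde\Delta$. A diagonal joining two or more factors would give a useful $K$-invariant structure of kind (d). Hence $U'$ induces the whole of $C_\Delta$. Since $|X\setminus\Delta|<|\Delta|$, the group induced by $U'$ on $\Omega\setminus\widetilde\Delta$ has no section isomorphic to $Alt(\Delta)$. So the kernel of this action also induces the whole of $C_\Delta$ on $\widetilde\Delta$. That is, $C_\Delta\le K$. Now the test $(A_\Delta,C_\Delta)$ and Lemma~\ref{Red}(2) complete the proof.
\end{proof}

\section{Proof of Theorem~\ref{T1}}

Fix $H\le G\le Sym_n$. For subgroups $B\unlhd A\le G$ normalized by $H$, call the pair $(A,B)$ {\it good} if $HB$ is pronormal in $HA$. We describe a procedure that decides whether a pair is good, and apply it to $(G,1)$. A pair with $A=B$ is good.

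Suppose that $B<C<A$ and $C\unlhd HA$. By Lemma~\ref{Red}, the pair $(A,B)$ is good if and only if $(A,C)$ and $(C,B)$ are good and
\begin{equation}\label{split}
N_{HA}(HC)=CN_{HA}(HB).
\end{equation}
We check (\ref{split}) by Proposition~\ref{Conj}(2). If that algorithm reports that $HB$ or $HC$ is not pronormal in $HA$, then $(A,B)$ is not good. Repeating this splitting, we reduce to at most $n^2$ {\it minimal} pairs, in which $A/B$ is a minimal normal subgroup of $HA/B$. Their quotients are the factors of a subnormal series of the original quotient.

Let $(A,B)$ be a minimal pair. If $A/B$ is abelian, then $HB$ is equal to $HA$ or maximal in it, so the pair is good. Otherwise $A/B\cong L^k$ for a nonabelian simple group $L$, and we apply Proposition~\ref{Tests} to the standard triple $(HA/B,HB/B,A/B)$. For each resulting test $(V/B,C/B)$, we check the pronormality condition by a recursive call for the pair $(V,C)$, and the normalizer condition by Proposition~\ref{Conj}(2).

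It remains to bound the time. Suppose that a minimal pair with nonabelian quotient $(L')^{k'}$ arises from the splitting of $(V,C)$. By Proposition~\ref{Tests}(2), either $\lambda(L')\le\lambda(L)-1$, or $\lambda(L')\le\lambda(L)$ and $k'\le k/2$. Weights are at most $(\log n)^{O(1)}$ and multiplicities are at most $n^2$. Hence the recursion has depth $(\log n)^{O(1)}$. Each call makes few further calls and is efficient apart from them. So the total time is $\exp((\log n)^{O(1)})$.

The second assertion of the theorem follows from Proposition~\ref{Conj}. \qed

\section{Intersections of maximal subgroups of odd index in simple groups}

\begin{prop}\label{Key}
Let $L$ be a nonabelian simple group, $T$ a Sylow $2$-subgroup of $L$, and $N=N_L(T)$. Let $P$ and $P'$ be distinct maximal subgroups of $L$ that contain $T$ and are conjugate in $\Aut(L)$. Then either $\langle P\cap P',N\rangle<L$, or $L={}^2G_2(q)$ and $P$ and $P'$ are the centralizers of two involutions of $T$.
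\end{prop}

\begin{proof}
We may assume that $N\nleq P$. Then $L$ occurs in Lemma~\ref{Kon}, and $|N_P(T):T|<|N:T|$.

\medskip

C~a~s~e~~1: $L$ is $J_2$, $J_3$, $Suz$ or $HN$.

By \cite{Atlas}, the group $P/O_2(P)$ is one of $Alt_5$, $3\times Sym_3$, $PSU_4(2)$, $3.Alt_6$, $Alt_5\times Sym_3$, $Alt_5\wr 2$ and $3\times PSL_3(2)$. In each of them a Sylow $2$-subgroup has index $3$ in its normalizer, a contradiction.

\medskip

C~a~s~e~~2: $L$ is of Lie type in characteristic $2$.

By Lemma~\ref{Char2}, $N\le N_L(O^{2'}(P))=P$, a contradiction.

\medskip

C~a~s~e~~3: $L=PSp_{2d}(q)$, where $d\ge2$ and $q\equiv\pm3\pmod8$.

By \cite{Mas}, either $P\cong2^4.Alt_5$ and $d=2$, or $P$ is the image of one of the following groups:
\begin{itemize}
\item $Sp_{2d}(q_0)$, where $q$ is an odd power of $q_0$, and so $q_0\equiv q\pmod 8$;
\item $Sp_{2a}(q)\times Sp_{2b}(q)$, where $a+b=d$ and $w(a)+w(b)=w(d)$;
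\item $Sp_{2a}(q)\wr Sym_b$, where $ab=d$ and $a$ is a power of $2$.
\end{itemize}
In the last case a Sylow $2$-subgroup of $Sym_b$ has $w(b)=w(d)$ orbits, and each orbit contributes a factor $3$ to $|N_P(T):T|$. In all cases Lemma~\ref{Kon}(3) gives $|N_P(T):T|\ge3^{w(d)}$, a contradiction.

\medskip

C~a~s~e~~4: $L$ is $J_1$, ${}^2G_2(q)$, or $PSL_2(q)$ with $q\equiv\pm3\pmod8$.

Here $T$ is elementary abelian and $C_L(T)=T$. By \cite{Atlas,Kle,Mas}, the maximal overgroups of $T$ are among the following: $N$ itself, $Alt_5$ in $PSL_2(q)$, subfield subgroups, centralizers of involutions of $T$, and normalizers of four-subgroups of $T$ in ${}^2G_2(q)$. The first three contain $N$.

If $P$ and $P'$ are the normalizers of distinct four-subgroups of $T$, then $P\cap P'\le N$. If they are the centralizers of distinct involutions and $L$ is $J_1$ or $PSL_2(q)$, then $P\cap P'=T$. The remaining possibility is the exception in the statement.

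\medskip

C~a~s~e~~5: $L=E_6^\varepsilon(q)$ or $L=PSL_d^\varepsilon(q)$, as in Lemma~\ref{Kon}(5,6).

Let $\widehat L={\rm Inndiag}(L)$. We claim that $P=C_L(\sigma)$ for a field automorphism $\sigma$, and that $C_{\widehat L}(T)$ centralizes $O(N)$.

For $E_6^\varepsilon(q)$, the first claim is contained in \cite[Lemma~11]{KMR5}. The centralizer in $\widehat L$ of the involution of $Z(T)$ is a reductive group of type $D_5T_1$, whose central torus contains $O(N)$; see the same lemma and \cite[Table~4.5.1]{GLS}. This gives the second claim.

Let $L=PSL_d^\varepsilon(q)$. By \cite{CF}, the natural module is a direct sum of $w(d)$ subspaces $V_j$ whose dimensions are distinct powers of $2$, and a Sylow $2$-subgroup of $GL_d^\varepsilon(q)$ is the product of irreducible Sylow $2$-subgroups of the groups $GL^\varepsilon(V_j)$. As $w(d)\ge2$, its intersection $\widetilde T$ with $SL_d^\varepsilon(q)$ projects onto each factor. We may assume that $T$ is the image of $\widetilde T$. Comparing orders, we see that $O(N)$ is the image of the group of those elements of $SL_d^\varepsilon(q)$ that act on each $V_j$ as a scalar of odd order. An element of $C_{\widehat L}(T)$ normalizes $\widetilde T$, so it preserves each $V_j$ and centralizes $O(N)$.

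Every $\widetilde T$-invariant subspace is a sum of some of the $V_j$, and so is $N$-invariant. Next, suppose that $\widetilde T$ preserves a decomposition into subspaces of the same $2$-power dimension. Each orbit of summands spans a subspace of $2$-power dimension, which must be a single $V_j$. Hence $N$ preserves the decomposition. By \cite{Mas}, the only other maximal subgroups of odd index are centralizers of field automorphisms and the subgroups $M_{10}$ of $PSU_3(5)$. In $PSU_3(5)$ we have $N=T$. The claims are proved.

We finish with a commutator argument adapted from \cite[Section~4]{KMR5}. We have $P'=C_L(\sigma^a)$ for some $a\in\Aut(L)$. Put $x=\sigma^{-1}\sigma^a$. Then $x\ne1$ because $P\ne P'$, and $x\in\widehat L$ because $\Aut(L)/\widehat L$ is abelian. The element $x$ centralizes $P\cap P'$, hence $T$, and hence $N=T\times O(N)$. Thus $\langle P\cap P',N\rangle\le C_L(x)<L$.
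\end{proof}

\section{Proof of Theorem~\ref{T2}}

By Lemma~\ref{Red}(1), a pronormal subgroup has the Frattini property. For the converse, let $G$ be a group of least order with a subgroup $H$ of odd index that has the Frattini property but is not pronormal. The Frattini property passes to overgroups of $H$ and to quotients. So $H$ is pronormal in every proper subgroup that contains it.

Let $A$ be a minimal normal subgroup of $G$. Then $HA$ is pronormal in $G$, and $N_G(HA)=AN_G(H)$ by the Frattini property. By Lemma~\ref{Red}(2), $H$ is not pronormal in $HA$, so $G=HA$. If $A$ were abelian, $H$ would be maximal. Thus $(G,H,A)$ is a standard triple. Let $T=T_1\times\dots\times T_k$ be a Sylow $2$-subgroup of $H\cap A$, and hence of $A$. Put $N_i=N_{L_i}(T_i)$.

Choose $g\in A$ such that $H$ and $H^g$ are not conjugate in $\langle H,H^g\rangle$, and a maximal subgroup $M$ of $G$ containing both. They are not conjugate in $M$, since $H$ is pronormal in $M$. Put $M'=M^{g^{-1}}$, $V=M\cap A$ and $V'=M'\cap A$. Then $H\le M\cap M'$ and $T\le V<A$. Hence $M=N_G(V)=N_G(M)$, and likewise $M'=N_G(V')$. We claim that
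\begin{equation}\label{star}
\text{if } H\le J<G,\text{ then no } y\in J\text{ satisfies }(V')^y=V.
\end{equation}
Indeed, for such $y$ we have $H^y\le M$ and $g\in yM$. Since $H$ is pronormal in $J$, the subgroup $H^y$ is conjugate to $H$ in $M$. Then so is $H^g$, a contradiction. In particular, $V\ne V'$.

The subgroup $V\cap L_i$ contains $T_i$ and is normal in $V_i$. So $V_i=L_i$ would give $L_i\le V$, and then $A\le V$. Hence $V_i<L_i$. By the maximality of $M$, we have $V=V_1\times\dots\times V_k$, and $V_1$ is maximal among the proper $H^*$-invariant subgroups of $L_1$. The same holds for $V'$. Put $U=V\cap V'$, so that $U_i=V_i\cap V_i'$. Since $H$ is transitive on the factors, $V_1\ne V_1'$.

By the Frattini argument, $H=(H\cap A)N_H(T)$. Hence $W=\langle U,N_A(T)\rangle$ is $H$-invariant, and $HW\cap A=W$. By Sylow's theorem, some element of $N_A(T)$ takes $V'$ to $V$. So (\ref{star}) gives $W=A$, that is,
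\begin{equation}\label{gen}
\langle U_1,N_1\rangle=L_1.
\end{equation}

Let $P$ be a maximal subgroup of $L_1$ containing $V_1$. Then $V_1=\bigcap_{h\in H^*}P^h$. Suppose that $V_1\ne P$. By (\ref{gen}) and Proposition~\ref{Key}, $L_1={}^2G_2(q)$ and the $P^h$ are centralizers of involutions of $T_1$. So $V_1=C_{L_1}(Q)$ for a subgroup $Q\le T_1$ of order $4$ or $8$. But then $N_{L_1}(V_1)$ is a proper $H^*$-invariant subgroup larger than $V_1$, a contradiction.

Thus $V_1$ and $V_1'$ are distinct conjugate maximal subgroups of $L_1$. By (\ref{gen}) and Proposition~\ref{Key} again, $L_1={}^2G_2(q)$, $V_1=C_{L_1}(t)$ and $V_1'=C_{L_1}(t')$ for two involutions $t,t'\in T_1$. An element of order $3$ in $N_1$ normalizes $\langle t,t'\rangle$ and takes $t'$ to $t$. It normalizes $U_1=C_{L_1}(\langle t,t'\rangle)$ and takes $V_1'$ to $V_1$. Conjugating by $H$, we obtain such elements in all the $L_i$. Their product lies in $N_G(U)$ and takes $V'$ to $V$. Since $H\le N_G(U)<G$, this contradicts (\ref{star}). \qed

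\section{Proof of Theorem~\ref{T3}}

Let $K\le M\le Sym_n$ with $|M:K|$ odd, and let $S$ be a Sylow $2$-subgroup of $K$. Then $N_M(K)=KN_{N_M(S)}(K)$, and $N_M(S)$ is solvable by the Feit--Thompson theorem. So, by Lemma~\ref{Alg}(2), normalizers of subgroups of odd index are computed in polynomial time.

Hence the splitting into minimal pairs from the proof of Theorem~\ref{T1}, including the check of (\ref{split}), now takes polynomial time. In particular, we can decide in polynomial time whether a pair with solvable quotient is good. It remains to treat a standard triple $(G,H,A)$, where $G$ is a section of $Sym_n$ and $|G:H|$ is odd.

Let $D=H\cap A$, let $T=T_1\times\dots\times T_k$ be a Sylow $2$-subgroup of $D$, and let $N_1=N_{L_1}(T_1)$. For $T_1\le Y\le N_1$, let $E_Y$ be generated by the $H$-conjugates of $O^{2'}(\langle D_1,Y\rangle)$. Then $E_Y$ is $H$-invariant and contains $T$. So $N_A(E_Y)/E_Y$ has odd order, and the test $(N_A(E_Y),E_Y)$ can be checked in polynomial time.

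We claim that $H$ is pronormal in $G$ if it passes all these tests. By Theorem~\ref{T2} it suffices to verify the Frattini property. Let $H\le K\unlhd J\le G$. By the Frattini argument, $J=KN_{J\cap A}(T)$. So it is enough to show that $H$ and $H^g$ are conjugate in $K$ for each $g\in N_{J\cap A}(T)$.

Let $U$ be generated by $D$ and the $N_H(T)$-conjugates of $g$. Since $H=DN_H(T)$, the subgroup $U$ is $H$-invariant. These conjugates of $g$ normalize $T$, so $U_1=\langle D_1,Y\rangle$ for some $Y$ as above. The normal closure of $T_i$ in $U$ is $O^{2'}(U_i)$. Therefore
$$O^{2'}(U)=O^{2'}(U_1)\times\dots\times O^{2'}(U_k)=E_Y.$$
It follows that $g\in N_A(E_Y)$. Also $E_Y\le K$, because $K\cap U$ is normal in $U$ and contains $T$. The claim now follows from Lemma~\ref{Red}(2).

It remains to list the subgroups $E_Y$. If $N_1$ normalizes $O^{2'}(D_1)$, then $E_Y$ does not depend on $Y$, and there is just one test. Otherwise, by Lemmas~\ref{Kon} and~\ref{Char2}, one of the following holds:
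\begin{itemize}
\item $|N_1/T_1|\le21$;
\item $L_1=E_6^\varepsilon(q)$, and $N_1/T_1$ is cyclic of order at most $q+1$;
\item $L_1$ is $PSp_{2d}(q)$ or $PSL_d^\varepsilon(q)$, and $N_1/T_1$ is abelian of rank at most $w(d)$ and order at most $(q+1)^{w(d)}$.
\end{itemize}
In the last case $N_1/T_1$ has at most $(q+1)^{w(d)^2}=q^{O(d)}$ subgroups. The group $L_1$ has a faithful permutation representation of degree at most $n$. The known minimal degrees \cite[\S5.2]{KL} give $q\le n$ in the second case, and $q^{cd}\le n$ in the third, for an absolute constant $c>0$. Thus $N_1/T_1$ has polynomially many elements and subgroups. We list the subgroups $Y$ by adjoining one generator at a time and check the tests. \qed

\section{Proof of Theorem~\ref{T4}}

Put $Q_i=N_{G_i}(S_i)/S_i$. By Lemma~\ref{Kon}, $Q_i$ is abelian unless $G_i$ is $J_1$ or ${}^2G_2(q)$, in which case $Q_i\cong7:3$.

Condition $(1)$ is necessary, since each $G_i$ is a quotient of $G$. For $(2)$ we follow the example in \cite[Proposition~1]{GMR}. If $Q_i\cong7:3$ and $7$ divides $|Q_j|$, then a diagonal subgroup of order $7$ in $Q_i\times Q_j$ commutes with a distinct conjugate of itself. So it is not pronormal, and it gives a non-pronormal subgroup of odd index in $G$.

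Now assume $(1)$ and $(2)$. Then at most one $Q_i$ is nonabelian. For a subgroup $K$ of odd index in $G$, let $K_i$ be its projections and put $E_i(K)=O^{2'}(K_i)$. As in the proof of Theorem~\ref{T3}, $E_i(K)\le K$. By the Frattini argument, $N_{G_i}(K_i)/E_i(K)$ is isomorphic to a section of $Q_i$.

Let $H$ have odd index in $G$, let $g=(g_1,\dots,g_s)\in G$, and put $K=\langle H,H^g\rangle$. Let $F_i/E_i(K)$ be the derived subgroup of $K_i/E_i(K)$. At most one of these derived subgroups is nontrivial, so $F_i\le K$ for all $i$. By $(1)$, $H_i^{g_i}=H_i^{x_i}$ for some $x_i\in K_i$. Since $K_i=\langle H_i,H_i^{x_i}\rangle$ and $K_i/F_i$ is abelian, we have $K_i=H_iF_i$. So we may take $x_i\in F_i$. Then $x=(x_1,\dots,x_s)$ lies in $K$, and $y=gx^{-1}$ normalizes every $H_i$.

It remains to show that $y$ normalizes $H$. The element $y$ centralizes $H_i/E_i(H)$ unless $N_{G_i}(H_i)/E_i(H)\cong7:3$ and $H_i\ne E_i(H)$. In that case the normal subgroup $H_i/E_i(H)$ contains the subgroup of order $7$, which in turn contains the image of $[H_i,y]$. By $(2)$, this subgroup of order $7$ is the Sylow $7$-subgroup of $\prod_j H_j/E_j(H)$, and so it lies in the image of $H$. Thus $[H,y]\le H$ in all cases, and $H^g=H^x$. \qed

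\end{document}
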